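\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Zero-surgery and the sign of $\tau$]{Knots with the same zero-surgery and $\tau$-invariants of opposite signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pairs of knots with the same $0$-surgery whose Ozsv\'ath--Szab\'o $\tau$-invariants have opposite signs and arbitrarily large absolute values. Such pairs exist with the same $n$-surgery exactly when $n$ is odd or divisible by $8$, and with homeomorphic $n$-traces exactly when $n$ is odd.
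\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a knot in the 3-sphere and let $n$ be an integer. The \emph{$n$-trace} $X_n(K)$ is the smooth 4-manifold obtained by attaching an $n$-framed 2-handle to the 4-ball along $K$. Its boundary is the \emph{$n$-surgery} $S^3_n(K)$. We write $\overline K$ for the mirror image of $K$. All homeomorphisms in this paper preserve orientations, and $\cong$ stands for diffeomorphism.

Akbulut and Kirby conjectured that knots with the same $0$-surgery are concordant \cite[Problem 1.19]{Kir97}. Yasui disproved this, and he took up the question of which concordance invariants are determined by the $0$-surgery \cite{Yas15}. Strengthening a result of Cochran--Franklin--Hedden--Horn \cite{CFHH13}, he showed that the $\tau$-invariant of Ozsv\'ath--Szab\'o \cite{OS03b} is not. However, many applications of $\tau$ use only its sign. The sign is what obstructs null-homologous slice disks in definite 4-manifolds, and the search for exotic definite 4-manifolds proposed by Manolescu--Piccirillo \cite{MP23} rests on comparing obstructions of this kind for knots with the same $0$-surgery. This leads to the following sharper form of Yasui's question, which to our knowledge has remained open.

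\begin{que}\label{que:main}
Are there knots $K$ and $K'$ such that $S^3_0(K)\cong S^3_0(K')$ and $\tau(K)>0>\tau(K')$?
\end{que}

The known results point to a negative answer. In Yasui's pairs the two values of $\tau$ differ by at most one. Hayden--Mark--Piccirillo proved that the invariant $\nu\in\{\tau,\tau+1\}$ is determined by the diffeomorphism type of the $0$-trace \cite{HMP21}, so no pair with diffeomorphic traces can be an example. The correction terms of $S^3_0(K)$ determine the invariants $V_0(K)$ and $V_0(\overline K)$ \cite{OS03a,NW15}, and $V_0$ is positive whenever $\tau$ is \cite{HW16}. This excludes every $K$ with $V_0(\overline K)=0$, such as positive knots and L-space knots. In instanton homology, Baldwin--Sivek showed that the $0$-surgery determines whether the related invariant $\nu^\sharp$ vanishes \cite{BS22}. Nevertheless, the answer to Question \ref{que:main} is yes.

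\begin{thm}\label{thm:main}
Let $n$ be an integer that is odd or divisible by $8$, for instance $n=0$. For every $N$ there are knots $K$ and $K'$ with
$$S^3_n(K)\cong S^3_n(K'),\qquad \tau(K)\geq N,\qquad \tau(K')\leq -N.$$
If $n$ is odd, they can be chosen so that $X_n(K)$ and $X_n(K')$ are homeomorphic.
\end{thm}

Our second theorem shows that both conditions on $n$ are sharp.

\begin{thm}\label{thm:obstruction}
Let $K$ and $K'$ be knots, and assume one of the following:
\begin{itemize}
\item[(1)] $n\equiv 2,4,6 \pmod 8$ and $S^3_n(K)\cong S^3_n(K')$;
\item[(2)] $n$ is even, and $X_n(K)$ and $X_n(K')$ are homeomorphic.
\end{itemize}
Then $(2\tau(K)-n)(2\tau(K')-n)\geq 0$.
\end{thm}

In particular, a homeomorphism of $0$-traces already forces $\tau(K)\tau(K')\geq 0$. The theorem of Hayden--Mark--Piccirillo gives this conclusion from a diffeomorphism.

Our examples come from RBG links, which were developed by Manolescu--Piccirillo \cite{MP23} and extended to nonzero slopes by Qin \cite{Qin23}. The point is to give the red component $R$ the framing $r=2\tau(R)-\epsilon(R)$, where Hom's invariant $\epsilon(R)$ is nonzero. At this framing, the positive Whitehead double of one cable of $R$ has $\tau=1$, while the negative Whitehead double of another cable has $\tau=-1$. We magnify these two values by further cabling. The link is arranged so that each magnification is seen by one of the two knots, whereas in the other knot it lies inside the companion of a Whitehead double and has a bounded effect. This last step uses the familiar fact that a winding-number-zero pattern produces knots of bounded genus (see e.g.\ \cite{CH18}).

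For $n\neq0$, Theorem \ref{thm:obstruction} comes from computing the dimension of a Heegaard Floer group modulo $4$. We reduce the case $n=0$ to the case $n=2$ by attaching two 2-handles in either order. A comparison of this type, between two $0$-traces after each is summed with the trace of an auxiliary knot, underlies the work of Nakamura \cite{Nak23}.

Some related questions remain. Does Theorem \ref{thm:main} hold for the Rasmussen invariant? Our construction controls $\tau$ only up to a bounded error; is every pair of integers equal to $(\tau(K),\tau(K'))$ for two knots with the same $0$-surgery? Which non-integral slopes admit pairs as in Theorem \ref{thm:main}?

\paragraph*{\textbf{Organization.}} Section \ref{sec:prelim} collects the results from Heegaard Floer homology and Kirby calculus that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:construction}, and Theorem \ref{thm:obstruction} in Section \ref{sec:obstruction}.

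\section{Preliminary}\label{sec:prelim}
Floer homology has coefficients in $\F=\Z/2$. We denote an open tubular neighborhood by $N(\cdot)$.

\subsection{Concordance invariants of satellite knots}
We use the invariants $\tau$ \cite{OS03b}, $\nu$ \cite{OS11} and $\epsilon\in\{-1,0,1\}$ \cite{Hom14}. None of them depends on the orientation of the knot, and $\tau$ and $\epsilon$ change sign under mirroring. If two knots cobound a connected oriented surface of genus $g$ in $S^3\times[0,1]$, then their $\tau$-invariants differ by at most $g$. We have $\nu=\tau+1$ if $\epsilon=-1$, and $\nu=\tau$ otherwise. If $\epsilon(K)=0$ then $\tau(K)=0$, and if $\tau(K)$ is positive and equals the Seifert genus of $K$ then $\epsilon(K)=1$. Put
$$\hnu(K)=2\tau(K)-\epsilon(K).$$
Thus $\hnu(\overline K)=-\hnu(K)$. If $\epsilon(K)\neq 0$ then $\hnu(K)=2\nu(K)-1$ is odd, and otherwise $\hnu(K)=\nu(K)=0$. Every odd integer is a value of $\hnu$, because the torus knot $T_{2,r+2}$ has $\hnu=r$ for odd $r\geq 1$.

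Let $V\subset S^3$ be an unknotted solid torus. An \emph{$r$-twisted embedding of $V$ along $K$} is an orientation-preserving embedding of $V$ onto a tubular neighborhood of $K$ that takes the Seifert longitude of $V$ to the $r$-framed longitude of $K$. If $P\subset V$ is a knot of winding number $w$, such an embedding takes the Seifert framing of $P$ to the framing $w^2r$ of its image. We write $K_{p,q}$ for the $(p,q)$-cable of $K$, where $p\geq2$ is the winding number, and $D_+(K,t)$ for the $t$-twisted Whitehead double with positive clasp.

\begin{thm}[Hom \cite{Hom14}]\label{thm:hom}
If $\epsilon(K)\neq 0$, then
$$\tau(K_{p,q})=p\,\tau(K)+\tfrac12(p-1)(q-\epsilon(K)).$$
\end{thm}

\begin{thm}[Hedden \cite{Hed07}]\label{thm:hedden}
$\tau(D_+(K,t))$ equals $1$ if $t<2\tau(K)$, and equals $0$ otherwise.
\end{thm}

\subsection{Floer homology of integer surgeries}\label{sub:surgeries}
Let $n>0$. For $i\in\Z/n$, let $[i]$ be the spin$^c$ structure on $S^3_n(K)$ that extends over $X_n(K)$ with first Chern class evaluating to $2i-n$ modulo $2n$ on a capped-off Seifert surface. Conjugation takes $[i]$ to $[-i]$. When $n$ is even, the self-conjugate structures are $[0]$ and $[n/2]$, and the latter is induced by the spin structure of $X_n(K)$. By \cite[Proposition 1.6]{NW15}, the correction terms agree modulo $2\Z$ with those for the unknot. Hence
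\begin{equation}\label{eq:d}
d(S^3_n(K),[0])\equiv\frac{n-1}{4},\qquad d(S^3_n(K),[n/2])\equiv-\frac14 \pmod{2\Z}.
\end{equation}

We state the mapping cone formula at the level of homology.

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS08,OS11}]\label{thm:cone}
Let $K$ be a knot and $n>0$. There are vector spaces $\mathcal A_s$ and $\mathcal B_s=\F$, and linear maps $v_s\colon \mathcal A_s\to \mathcal B_s$ and $h_s\colon \mathcal A_s\to \mathcal B_{s+n}$, for $s\in\Z$, with the following properties.
\begin{itemize}
\item[(1)] $\dim \mathcal A_s$ is odd and equals $\dim \mathcal A_{-s}$.
\item[(2)] $v_s\neq0$ if and only if $s\geq\nu(K)$, and $h_s\neq 0$ if and only if $s\leq-\nu(K)$.
\item[(3)] For all large $b$, the group $\HF(S^3_n(K),[i])$ is isomorphic to $\ker\Phi\oplus\operatorname{coker}\Phi$, where
$$\Phi=\sum_s(v_s+h_s)\colon\bigoplus_{\substack{-b\leq s\leq b\\ s\equiv i \bmod n}}\mathcal A_s\longrightarrow\bigoplus_{\substack{-b+n\leq s\leq b\\ s\equiv i\bmod n}}\mathcal B_s$$
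and the maps whose targets do not appear are omitted.
\end{itemize}
\end{thm}

The total dimension depends on the slope in a simple way.

\begin{thm}[\cite{OS11,Han23}; see also \cite{BS21}]\label{thm:dimension}
For every knot $K$ there is an integer $\hat r_0(K)$ such that $\dim\HF(S^3_n(K))=\hat r_0(K)+|n-\hnu(K)|$ for all integers $n\neq0$.
\end{thm}

Removing a ball from $X_n(K)$ gives a cobordism $T_n(K)$ from $S^3$ to $S^3_n(K)$. Let $T_n^*(K)$ be $-T_n(K)$, regarded as a cobordism from $S^3_n(K)$ to $S^3$. It consists of a 2-handle attached along the core of the surgery solid torus, with the framing that undoes the surgery. Summing the cobordism maps of \cite{OS06} over all spin$^c$ structures, we obtain from these two cobordisms the maps
$$f_n(K)\colon \F\to\HF(S^3_n(K)),\qquad g_n(K)\colon\HF(S^3_n(K))\to\F,$$
where $\F=\HF(S^3)$. The next lemma is standard; compare \cite{BS21,HMP21}.

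\begin{lem}\label{lem:maps}
Let $n$ be even and $n\neq\hnu(K)$. Then $f_n(K)\neq0$ if and only if $n<\hnu(K)$, and $g_n(K)\neq0$ if and only if $n>\hnu(K)$.
\end{lem}
\begin{proof}
Write $\delta_j=\dim\HF(S^3_j(K))$. The surgery exact triangle \cite{OS04}
$$\cdots\to\F\xrightarrow{f_j(K)}\HF(S^3_j(K))\to\HF(S^3_{j+1}(K))\to\F\to\cdots$$
shows that $\delta_{j+1}-\delta_j$ is $-1$ if $f_j(K)\neq 0$, and is $1$ otherwise. If $n\neq0$, then $n+1\neq 0$ as well, and the first claim follows from Theorem \ref{thm:dimension}. If $n=0$, that theorem gives $\delta_1-\delta_{-1}=-2$ when $\hnu(K)>0$, and $\delta_1-\delta_{-1}=2$ when $\hnu(K)<0$. So $\delta_1-\delta_0$ is $-1$ or $1$ respectively, as required.

The cobordism $T_n^*(K)$ is $T_{-n}(\overline K)$ turned upside down. Hence $g_n(K)$ is the transpose of $f_{-n}(\overline K)$ \cite{OS06}, and the second claim follows from the first.
\end{proof}

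\subsection{RBG links}
Consider a link $R\cup B\cup G$ with framings $(r,0,0)$ such that each of $B$ and $G$, when the other is ignored, is isotopic in $S^3\setminus R$ to a meridian of $R$. Orient it so that $\lk(B,R)=\lk(G,R)=1$, and let $\ell=\lk(B,G)$. Let $S^3_G$ be the result of surgery on $R\cup G$, and let $S^3_B$ be the result of surgery on $R\cup B$. A slam dunk shows that both are 3-spheres. Denote by $K_B$ the knot $B\subset S^3_G$, and by $K_G$ the knot $G\subset S^3_B$.

\begin{lem}[cf.\ \cite{MP23,Qin23}]\label{lem:rbg}
Let $n=r\ell^2-2\ell$.
\begin{itemize}
\item[(1)] $S^3_n(K_B)\cong S^3_n(K_G)$.
\item[(2)] If $\ell=1$, then $X_n(K_B)$ and $X_n(K_G)$ are homeomorphic.
\item[(3)] A small $0$-framed meridian of $G$, viewed in $S^3_G$, has the knot type of $R$ and has framing $r$. The same holds for a meridian of $B$ viewed in $S^3_B$.
\end{itemize}
\end{lem}
\begin{proof}
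A $0$-framed curve that has linking numbers $x$ with $R$ and $y$ with $G$ acquires in $S^3_G$ the framing
$$-\begin{pmatrix}x&y\end{pmatrix}\begin{pmatrix}r&1\\1&0\end{pmatrix}^{-1}\begin{pmatrix}x\\y\end{pmatrix}=ry^2-2xy.$$
Taking $(x,y)=(1,\ell)$, we see that surgery on the whole link gives $S^3_n(K_B)$. By symmetry it also gives $S^3_n(K_G)$. This proves (1).

For (2), put a dot on the unknot $G$. The 2-handle $R$ cancels the resulting 1-handle, so the diagram describes $X_n(K_B)$. Putting the dot on $B$ instead gives $X_n(K_G)$. When $\ell=1$, the two subdiagrams on $B\cup G$ describe contractible 4-manifolds with the same boundary. The identity of this boundary extends to a homeomorphism between them \cite{Fre82}, and then it extends over the 2-handle $R$.

For (3), isotope $G$ to a small meridian of $R$, carrying its own meridian along, and slide the latter over $R$. It becomes an $r$-framed parallel copy of $R$ that misses the small disk bounded by $G$. Cancelling $R\cup G$ leaves this framed knot unchanged.
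\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:construction}
Theorem \ref{thm:main} is a consequence of a more precise statement, in which the two $\tau$-invariants are prescribed independently up to a bounded error.

\begin{thm}\label{thm:precise}
Let $r$ be an odd integer, let $\ell$ be any integer, and put $n=r\ell^2-2\ell$. There is a constant $C$ such that for all $p,q\geq2$ there are knots $K$ and $K'$ with
$$S^3_n(K)\cong S^3_n(K'),\qquad |\tau(K)-p|\leq C,\qquad |\tau(K')+q|\leq C.$$
If $\ell=1$, their $n$-traces are homeomorphic.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ is odd, take $\ell=1$ and $r=n+2$. If $n=8k$, take $\ell=2$ and $r=2k+1$. In both cases $r$ is odd and $r\ell^2-2\ell=n$. Now apply Theorem \ref{thm:precise} with $p,q\geq N+C$.
\end{proof}

We construct the knots and estimate their $\tau$-invariants in Subsection \ref{sub:argument}. The argument uses one satellite calculation, which is carried out in Subsection \ref{sub:calculation}.

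\subsection{Proof of Theorem \ref{thm:precise} modulo a lemma}\label{sub:argument}
Let $W\cup W'$ be the Whitehead link, with the chirality for which $W$ is the positive-clasp doubling pattern in the solid torus $S^3\setminus N(W')$. Define
$$A_p=W_{p,1}\subset N(W),\qquad E=W'_{3,1}\subset N(W').$$
Both $A_p$ and $E$ are unknots, and $\lk(W,E)=\lk(A_p,E)=0$.

The two components of $A_p\cup E$ behave very differently as $p$ grows. The knot $W'$ bounds a genus-one surface that misses $N(W)$. Three parallel copies of this surface, joined by two half-twisted bands, form a Seifert surface for $E$. Therefore
\begin{equation}\label{eq:genus}
\text{$E$ bounds a genus-three surface in $S^3\setminus A_p$, for every $p$.}
\end{equation}
In contrast, $A_p$ gives satellites with large $\tau$ when it is viewed as a pattern in the exterior of $E$.

\begin{lem}\label{lem:satellite}
Let $R$ be a knot for which $r=\hnu(R)$ is odd. The image of $A_p$ under an $r$-twisted embedding of $S^3\setminus N(E)$ along $R$ has $\tau=p$. The image of $\overline{A_q}$ under an $r$-twisted embedding of $S^3\setminus N(\overline E)$ along $R$ has $\tau=-q$.
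\end{lem}

Note that both assertions concern the same knot $R$ with the same framing.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Fix a knot $R$ with $\hnu(R)=r$. We proceed in five steps.

\textbf{Step 1.} \emph{Construction of the link.} In a thin solid torus around a meridian of $R$, let $B_0\cup G_0$ be the closure of the 2-braid with $\ell$ full twists. Each component is isotopic to a meridian of $R$, and $\lk(B_0,G_0)=\ell$. Choose disjoint 3-balls $\Omega_1$ and $\Omega_2$ away from $R\cup B_0\cup G_0$. Place $N(W)\cup N(W')$ in $\Omega_1$ and its mirror image in $\Omega_2$, and set
$$B_1=A_p,\quad G_1=E\quad\text{in }\Omega_1,\qquad\qquad B_2=\overline E,\quad G_2=\overline{A_q}\quad\text{in }\Omega_2.$$

For $i=1,2$, join $B_0$ to $B_i$ by a band $\beta_i$, and join $G_0$ to $G_i$ by a band $\gamma_i$. The four bands are pairwise disjoint and meet the seven curves only at their ends. We choose them so that:
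\begin{itemize}
\item[(a)] each of $\beta_i$ and $\gamma_i$ crosses $\partial\Omega_i$ once and misses the other ball;
\item[(b)] outside $\Omega_1\cup\Omega_2$, the bands do not depend on $p$ or $q$;
\item[(c)] the bands $\gamma_1$ and $\beta_2$ do not depend on $p$ or $q$, and they miss $N(W)$ and $N(\overline W)$.
\end{itemize}
Let $B$ be the band sum of $B_0,B_1,B_2$, and let $G$ be the band sum of $G_0,G_1,G_2$.

By (a), $B$ is the connected sum of $B_0$ with the unknots $B_1$ and $B_2$ along the spheres $\partial\Omega_i$. So each $B\cap\Omega_i$ is an unknotted arc, and $B$ is isotopic to $B_0$ in $S^3\setminus R$. The same holds for $G$. Moreover, $\lk(B,G)=\ell$ since $\lk(B_i,G_i)=0$ for $i=1,2$. Thus Lemma \ref{lem:rbg} applies. We take $K=K_B$ and $K'=K_G$, and it remains to estimate their $\tau$-invariants.

\textbf{Step 2.} \emph{The knot $B_1\subset S^3_G$ has $\tau=p$.} Let $V_i=\Omega_i\setminus N(G)$. Since $G\cap\Omega_i$ is an unknotted arc, $V_i$ is an unknotted solid torus whose core is a meridian of $G$. Its complement in $S^3$ is a tubular neighborhood of the knot obtained from $G_i$ by pushing a finger along $\gamma_i$ until it leaves $\Omega_i$. Retracting this finger, we obtain an ambient isotopy of $S^3$ that identifies
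\begin{equation}\label{eq:pair}
(V_i,B_i)\quad\text{with}\quad (S^3\setminus N(G_i),B_i).
\end{equation}
For $i=1$ the isotopy can be taken to fix $N(W)$, by (c). By Lemma \ref{lem:rbg}(3), the inclusion $V_1\subset S^3_G$ is an $r$-twisted embedding along $R$. The claim now follows from the first part of Lemma \ref{lem:satellite}.

\textbf{Step 3.} \emph{The knot $B_0$ bounds a surface in $S^3_G\setminus N(W)$ whose genus $h$ is independent of $p$ and $q$.} The curve $W$ is null-homologous in $V_1$, because $\lk(W,E)=0$. As $B_0$ lies outside $V_1$, the linking number of $B_0$ and $W$ in $S^3_G$ is zero. Hence $B_0$ has a Seifert surface in $S^3_G$ that misses $N(W)$.

The least genus $h$ of such a surface depends only on $r$ and on the isotopy class of the link $R\cup G\cup B_0\cup W$. This link does not involve $p$. It meets $\Omega_2$ in a single unknotted arc, and outside $\Omega_2$ it is fixed by (b) and (c). So its isotopy class does not depend on $q$ either.

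\textbf{Step 4.} \emph{$|\tau(K_B)-p|\leq h+3$.} We describe a cobordism in $S^3_G\times[0,1]$ that starts at $K_B$. First cut the bands $\beta_1$ and $\beta_2$. These two saddles form a connected planar surface from $B$ to the link $B_0\cup B_1\cup B_2$. By \eqref{eq:pair} and the mirror of \eqref{eq:genus}, $B_2$ bounds a genus-three surface in $V_2$. It misses $B_0\cup B_1$, so we can use it to cap off $B_2$. At a later level, cap off $B_0$ with the surface from Step 3, which misses $B_1\subset N(W)$. The result is an embedded, connected, oriented cobordism of genus $h+3$ from $K_B$ to $B_1$. The estimate follows from Step 2.

\textbf{Step 5.} \emph{The estimate for $K_G$.} Repeat Steps 2--4 in $S^3_B$, exchanging the letters $B$ and $G$ and the indices $1$ and $2$, and replacing $W$ by $\overline W$. The solid torus $\Omega_2\setminus N(B)$ is the exterior of $B_2=\overline E$, and its inclusion in $S^3_B$ is an $r$-twisted embedding along $R$. By the second part of Lemma \ref{lem:satellite}, the knot $G_2\subset S^3_B$ has $\tau=-q$. The curve $G_1=E$ bounds a genus-three surface in $\Omega_1\setminus N(B)$, and $G_0$ bounds a surface in $S^3_B\setminus N(\overline W)$ whose genus $h'$ is independent of $p$ and $q$. Hence $|\tau(K_G)+q|\leq h'+3$. The theorem holds with $C=\max(h,h')+3$.
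\end{proof}

\subsection{Proof of Lemma \ref{lem:satellite}}\label{sub:calculation}
\begin{proof}
Let $V=S^3\setminus N(E)$ and $V'=S^3\setminus N(W')$, so that
$$A_p\subset N(W)\subset V'\subset V.$$
We follow these solid tori through the embedding, from the largest to the smallest.

Let $c$ be the core of $V'$. The link $E\cup c$ consists of the $(3,1)$-torus knot and its braid axis, so it is the positive torus link $T_{2,6}$. Its components can be interchanged by an isotopy. Hence $c$ is the $(3,1)$-cable pattern in $V$. The embedding therefore takes $c$ to $J=R_{3,3r+1}$, and it takes the Seifert framing of $c$ to the framing $9r$. Consequently it takes $W$ to $D=D_+(J,9r)$. Since $W$ has winding number zero, its Seifert framing goes to the Seifert framing of $D$. So the image of $A_p$ is $D_{p,1}$.

As $r$ is odd, $\epsilon=\epsilon(R)$ is $\pm1$, and $2\tau(R)=r+\epsilon$. Theorem \ref{thm:hom} gives
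$$2\tau(J)=3(r+\epsilon)+2(3r+1-\epsilon)=9r+2+\epsilon>9r.$$
By Theorem \ref{thm:hedden}, $\tau(D)=1$. The knot $D$ has genus one, so $\epsilon(D)=1$. A second application of Theorem \ref{thm:hom} gives $\tau(D_{p,1})=p$.

The knot in the second assertion is the mirror of the image of $A_q$ under a $(-r)$-twisted embedding of $V$ along $\overline R$. Since $\hnu(\overline R)=-r$, the first assertion applies to this image. Hence the knot in question has $\tau=-q$.
\end{proof}

\section{Proof of Theorem \ref{thm:obstruction}}\label{sec:obstruction}
Let $n$ be even. Following the terminology of \cite{MP23}, we call a diffeomorphism $\phi\colon S^3_n(K)\to S^3_n(K')$ \emph{even} if the closed 4-manifold $X_n(K)\cup_\phi-X_n(K')$ has even intersection form. This manifold is simply connected, so $\phi$ is even exactly when the manifold is spin. We prove the following refinement of Theorem \ref{thm:obstruction}.

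\begin{thm}\label{thm:sign}
Let $n$ be even and let $\phi\colon S^3_n(K)\to S^3_n(K')$ be a diffeomorphism. If $8\nmid n$, or if $\phi$ is even, then $(\hnu(K)-n)(\hnu(K')-n)\geq0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
In case (2), the homeomorphism of traces restricts to a homeomorphism of their boundaries, which is isotopic to a diffeomorphism $\phi$. The manifold $X_n(K)\cup_\phi-X_n(K')$ is homeomorphic to the double of $X_n(K)$, whose intersection form $\left(\begin{smallmatrix}n&1\\1&0\end{smallmatrix}\right)$ is even. So Theorem \ref{thm:sign} applies in both cases.

If the conclusion failed, we could assume $2\tau(K)\geq n+2$ and $2\tau(K')\leq n-2$, since $n$ is even. Then $\hnu(K)>n>\hnu(K')$, contradicting Theorem \ref{thm:sign}.
\end{proof}

\subsection{Nonzero slopes}

\begin{lem}\label{lem:mod4}
Let $n>0$ be even. Then
$$\dim\HF(S^3_n(K),[n/2])\equiv\begin{cases}1\pmod 4&\text{if }\hnu(K)<n,\\ 3\pmod 4&\text{if }\hnu(K)>n.\end{cases}$$
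\end{lem}
\begin{proof}
Write $\nu=\nu(K)$. The two cases correspond to $\nu\leq n/2$ and $\nu>n/2$. Apply Theorem \ref{thm:cone} with $i=n/2$ and $b=(2m-1)n/2$ for large $m$. The domain of $\Phi$ is the sum of the spaces $\mathcal A_s$ with
$$s=\pm n/2,\ \pm3n/2,\ \ldots,\ \pm b.$$
Its dimension is twice a sum of $m$ odd numbers, so it is congruent to $2m$ modulo $4$. The target has dimension $2m-1$. Therefore
\begin{equation}\label{eq:rank}
\dim\HF(S^3_n(K),[n/2])\equiv-1-2\rank\Phi\pmod4.
\end{equation}
In the rest of the proof, all indices are congruent to $n/2$ modulo $n$.

Suppose $\nu\leq n/2$. Then $v_s\neq0$ for all $s>0$, and $h_s\neq0$ for all $s<0$. The map $h_b$ is omitted, so $\mathcal B_b$ lies in the image of $\Phi$. Downward induction, using the maps $v_s$, shows that $\mathcal B_s$ lies in the image for every $s>0$. Likewise $v_{-b}$ is omitted, and upward induction, using the maps $h_s$, shows that $\mathcal B_{s+n}$ lies in the image for every $s<0$. So $\Phi$ is onto, and its rank $2m-1$ is odd.

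Suppose $\nu>n/2$. The nonzero components of $\Phi$ are then $v_s\colon \mathcal A_s\to \mathcal B_s$ and $h_{-s}\colon \mathcal A_{-s}\to \mathcal B_{n-s}$, for $\nu\leq s\leq b$. Every such $s$ is at least $3n/2$, so these maps have pairwise distinct domains and pairwise distinct targets. They occur in pairs, and hence $\rank\Phi$ is even.

In both cases the lemma follows from \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign} for $n\neq0$]
After mirroring both knots if necessary, we may assume $n>0$. The diffeomorphism $\phi$ either preserves or exchanges the labels $[0]$ and $[n/2]$ of the self-conjugate spin$^c$ structures. If it exchanges them, then \eqref{eq:d} gives $n/4\in2\Z$, that is, $8\mid n$. If $\phi$ is even, then it matches the spin structures induced by the two traces, so it preserves the label $[n/2]$. Under either hypothesis we obtain
$$\dim\HF(S^3_n(K),[n/2])=\dim\HF(S^3_n(K'),[n/2]).$$
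By Lemma \ref{lem:mod4}, $\hnu(K)$ and $\hnu(K')$ lie on the same side of $n$.
\end{proof}

\subsection{The slope zero}

\begin{proof}[Proof of Theorem \ref{thm:sign} for $n=0$]
Suppose that $\phi$ is even and that $\hnu(K)>0>\hnu(K')$. We will produce two knots that contradict the case $n=2$.

\textbf{Step 1.} \emph{Construction of knots $R$ and $R'$ with $S^3_2(R)\cong S^3_2(R')$.} Use $\phi$ to identify both $0$-surgeries with one manifold $Y$. Let $m,m'\subset Y$ be the cores of the two surgery solid tori, framed so that the corresponding 2-handle cobordisms are $T_0^*(K)$ and $T_0^*(K')$. Isotope $m'$ off the surgery solid torus of $K$. It then becomes a knot $R\subset S^3\setminus N(K)$ with some framing $r$. Since $m'$ generates $H_1(Y)$, we have $\lk(R,K)=\pm1$.

The framed link $K\cup R$ describes $X_0(K)\cup_\phi-X_0(K')$ with a ball removed. As $\phi$ is even, $r$ is even. A slide of $R$ over $K$ is an isotopy of $m'$ in $Y$, and it changes $r$ by $2$ or by $-2$, as we choose. So we can arrange that $r=2$.

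Surgery on $m'$ also turns $Y$ into a 3-sphere, in which $m$ becomes a knot $R'$ with some framing $r'$. Let $Z$ be the cobordism obtained by attaching 2-handles to $Y\times[0,1]$ along both $m$ and $m'$. The two orders of attachment give
\begin{equation}\label{eq:orders}
Z=T_0^*(K)\cup_{S^3}T_2(R)=T_0^*(K')\cup_{S^3}T_{r'}(R').
\end{equation}
The intersection form of $Z$ is thus isomorphic both to $\langle0\rangle\oplus\langle2\rangle$ and to $\langle0\rangle\oplus\langle r'\rangle$. Hence $r'=2$, and the outgoing boundary of $Z$ is $S^3_2(R)\cong S^3_2(R')$. Note that $\hnu(R)$ and $\hnu(R')$ are different from $2$, because $\hnu$ is always odd or zero.

\textbf{Step 2.} \emph{$\hnu(R')<2$.} The composition law \cite{OS06} and \eqref{eq:orders} give
$$f_2(R)\circ g_0(K)=f_2(R')\circ g_0(K').$$
By Lemma \ref{lem:maps}, $g_0(K)$ is zero, whereas $g_0(K')$ is onto $\F$. It follows that $f_2(R')=0$. The same lemma then gives $\hnu(R')<2$.

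\textbf{Step 3.} \emph{$\hnu(R)>2$.} Regard $-Z$ as a cobordism ending at $Y$. By \eqref{eq:orders} it equals both $T_2^*(R)\cup_{S^3} T_0(K)$ and $T_2^*(R')\cup_{S^3} T_0(K')$. Hence
$$f_0(K)\circ g_2(R)=f_0(K')\circ g_2(R').$$
By Lemma \ref{lem:maps}, $f_0(K')$ is zero, whereas $f_0(K)$ is injective. It follows that $g_2(R)=0$, and so $\hnu(R)>2$.

Together, the three steps contradict Theorem \ref{thm:sign} for $n=2$, which was proved above.
\end{proof}

\begin{rmk}
The spin structure on $S^3_0(K)$ induced by the trace has Rokhlin invariant $0$, and the other one has Rokhlin invariant $8\operatorname{Arf}(K)\in\Z/16$. So if $\operatorname{Arf}(K)=1$, every diffeomorphism $S^3_0(K)\to S^3_0(K')$ is even. By Theorem \ref{thm:sign}, any pair of knots as in Question \ref{que:main} must therefore have vanishing Arf invariants, as well as non-homeomorphic $0$-traces.
\end{rmk}

\begin{thebibliography}{99}

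\bibitem{BS21} J.~A. Baldwin and S.~Sivek. Framed instanton homology and concordance. \emph{J. Topol.} 14 (2021).

\bibitem{BS22} J.~A. Baldwin and S.~Sivek. Framed instanton homology and concordance, II. arXiv:2206.11531.

\bibitem{CFHH13} T.~D. Cochran, B.~D. Franklin, M.~Hedden, and P.~D. Horn. Knot concordance and homology cobordism. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{CH18} T.~D. Cochran and S.~Harvey. The geometry of the knot concordance space. \emph{Algebr. Geom. Topol.} 18 (2018).

\bibitem{Fre82} M.~H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982).

\bibitem{Han23} J.~Hanselman. Heegaard Floer homology and cosmetic surgeries in $S^3$. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{HMP21} K.~Hayden, T.~E. Mark, and L.~Piccirillo. Exotic Mazur manifolds and knot trace invariants. \emph{Adv. Math.} 391 (2021).

\bibitem{Hed07} M.~Hedden. Knot Floer homology of Whitehead doubles. \emph{Geom. Topol.} 11 (2007).

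\bibitem{Hom14} J.~Hom. Bordered Heegaard Floer homology and the tau-invariant of cable knots. \emph{J. Topol.} 7 (2014).

\bibitem{HW16} J.~Hom and Z.~Wu. Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant. \emph{J. Symplectic Geom.} 14 (2016).

\bibitem{Kir97} R.~Kirby (ed.). Problems in low-dimensional topology. In \emph{Geometric topology (Athens, GA, 1993)}. Amer. Math. Soc., 1997.

\bibitem{MP23} C.~Manolescu and L.~Piccirillo. From zero surgeries to candidates for exotic definite 4-manifolds. \emph{J. Lond. Math. Soc.} 108 (2023).

\bibitem{Nak23} K.~Nakamura. Trace embeddings from zero surgery homeomorphisms. \emph{J. Topol.} 16 (2023).

\bibitem{NW15} Y.~Ni and Z.~Wu. Cosmetic surgeries on knots in $S^3$. \emph{J. Reine Angew. Math.} 706 (2015).

\bibitem{OS03a} P.~Ozsv\'ath and Z.~Szab\'o. Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary. \emph{Adv. Math.} 173 (2003).

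\bibitem{OS03b} P.~Ozsv\'ath and Z.~Szab\'o. Knot Floer homology and the four-ball genus. \emph{Geom. Topol.} 7 (2003).

\bibitem{OS04} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and three-manifold invariants: properties and applications. \emph{Ann. of Math.} 159 (2004).

\bibitem{OS06} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic triangles and invariants for smooth four-manifolds. \emph{Adv. Math.} 202 (2006).

\bibitem{OS08} P.~Ozsv\'ath and Z.~Szab\'o. Knot Floer homology and integer surgeries. \emph{Algebr. Geom. Topol.} 8 (2008).

\bibitem{OS11} P.~Ozsv\'ath and Z.~Szab\'o. Knot Floer homology and rational surgeries. \emph{Algebr. Geom. Topol.} 11 (2011).

\bibitem{Qin23} Q.~Qin. An RBG construction of integral surgery homeomorphisms. Preprint, 2023.

\bibitem{Yas15} K.~Yasui. Corks, exotic 4-manifolds and knot concordance. arXiv:1505.02551.

\end{thebibliography}
\end{document}
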